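\documentclass[aps,pre,onecolumn,nofootinbib]{revtex4-2}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Acoustic Dynamics of Flat-Top--Bubble Vector Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the weak-kick dynamics of flat-top--bubble vector solitons in coupled cubic-quintic nonlinear Schr\"odinger equations. A recent variational treatment attributed the oscillation that follows a phase kick to an internal mode and reproduced its simulated frequency to \(5\%\). We identify it instead with sound circulating in the periodic domain. For a wide flat-top soliton (FTS) in the immiscible regime, we prove three results. On a ring of length \(L\) with sound speed \(c\), the low frequencies excited by the kick are \(2\pi mc/L\) times an explicit correction factor, with relative error \(O(L^{-2})\). On the infinite line there is no internal mode below a fixed frequency, whereas the variational frequency tends to zero as the FTS widens. For the full nonlinear equations, the center of the FTS follows an explicit law with a controlled error: it slows uniformly, stops after one sound-crossing time, and moves again when the sound returns. For the published parameters, the leading term contains no fitted quantity and gives \(0.07953\), compared with the simulated value \(0.07948\).
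\end{abstract}

\maketitle

\section{Introduction}

A localized wave in one field can be held inside a density depletion of another. The dark-bright soliton is the standard example \cite{BuschAnglin}, and the relative oscillation of its two parts has been studied with collective coordinates \cite{AlotaibiCarr}. In an immiscible mixture the localized component can grow into a broad domain bounded by two walls \cite{Filatrella,Bresolin}.

Alotaibi, Al Sakkaf, and Al Khawaja recently studied such a state in coupled cubic-quintic equations, where a flat-top soliton (FTS) fills a bubble in a second component \cite{Source}. They treated the two density profiles as rigid and obtained a binding potential from their overlap. The curvature of this potential gave an internal frequency of \(0.07551\), while their simulations of a weakly kicked FTS gave \(0.07948\).

Rigid profiles cannot carry sound, which is known to matter in related systems. Isolated droplets and flat-top solitons have acoustic modes \cite{Tylutki,Cavities}. Watabe, Kato, and Ohashi found that a wall between two equivalent condensates does not reflect phonons in the low-energy limit \cite{Watabe}. The coupling of a mobile impurity to long phonons is governed by thermodynamic properties of its depletion cloud \cite{Schecter}. Robinson, Caux, and Konik showed that an impurity launched into a quantum gas on a ring is slowed and then restarted by the returning excitations \cite{Robinson}. Rigorous results include the wave-equation limit of a scalar condensate without zeros \cite{BDS}, the absence of embedded eigenvalues for scalar ground states \cite{Collot}, and the existence and stability of a single wall \cite{Alama}. None of these works gives the spectrum or the kick response of the flat-top--bubble state.

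Here we obtain both for a wide FTS, with error bounds. The FTS and the background have the same density and sound speed, so together they form one acoustic medium with two weak defects. Theorem~\ref{th:ring} gives the frequencies on a ring, including the shift caused by the walls. Theorem~\ref{th:line} excludes a low-frequency internal mode on the line. Theorem~\ref{th:kick} gives the trajectory of the FTS under the nonlinear equations. These results replace the weak-kick prediction of Ref.~\cite{Source} and change its interpretation: the frequency is set by the length of the domain. We report no new simulations.

Section~II presents the model and its conservation laws, and Sec.~III describes the stationary state. Section~IV derives the spectral results and compares them with the published frequency. Section~V treats the nonlinear response to a kick, and Sec.~VI concludes. The appendices prove the supporting estimates.

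\section{Background-subtracted model}

The model of Ref.~\cite{Source} is
\begin{equation}
i\partial_t\psi_j=-\tfrac12\partial_x^2\psi_j
+\bigl(-g|\psi_j|^2+q|\psi_j|^4+\kappa|\psi_{3-j}|^2\bigr)\psi_j,
\qquad j=1,2,
\end{equation}
with \(g,q,\kappa>0\). The first component has background density \(\rho_0\), and the second is localized. We remove from both the factor \(e^{-i\mu t}\), where \(\mu=-g\rho_0+q\rho_0^2\), and call the resulting fields \(\Psi=(u,v)\). With \(\rho_1=|u|^2\), \(\rho_2=|v|^2\), and \(n=\rho_1+\rho_2\), the equations become
\begin{equation}
i\partial_t\Psi_j=-\tfrac12\partial_x^2\Psi_j+W_j\Psi_j,
\qquad W_j=\partial W/\partial\rho_j,
\label{eq:nls}
\end{equation}
where
\begin{equation}
W=G(n)+\rho_1\rho_2(g+\kappa-qn),
\qquad
G(n)=(n-\rho_0)^2\Bigl[\frac q3(n+2\rho_0)-\frac g2\Bigr].
\end{equation}
They conserve the FTS norm \(N\equiv N_2=\int\rho_2\,\dd x\) and the energy
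\(\cE=\int(\frac12|\Psi_x|^2+W)\,\dd x\).
This energy differs from that of Ref.~\cite{Source} by the constant \((\kappa\rho_0-\mu)N\).

We work in the immiscible regime,
\begin{equation}
\rho_0>\frac{3g}{4q},
\qquad
\frac{q}{12}n^3+\frac{\kappa-g}{4}n^2-\mu n+G(0)>0
\quad\text{for all }n\ge0.
\label{eq:H}
\end{equation}
At fixed \(n\), the potential \(W\) is linear in \(\rho_1\rho_2\in[0,n^2/4]\), and these two conditions control the two endpoints. They state that \(W\ge0\), with zeros only at the pure phases. In terms of \((|u|,|v|)\), these are \(e_+=(\sqrt{\rho_0},0)\) and \(e_-=(0,\sqrt{\rho_0})\). For the published values \(g=q=\kappa=4\) and \(\rho_0=1.2\), the cubic is \(n^3/3-0.96n+1.728\ge1.10\), so Eq.~\eqref{eq:H} holds.

Throughout, \(C\) and \(\gamma\) are positive constants that may change from line to line and do not depend on \(N\), the domain length, the kick, or time. Setting \(n=\rho_0\) in Eq.~\eqref{eq:H} gives \(g+\kappa-q\rho_0>0\), so both wells are nondegenerate. Since \(W\) grows like \(n^3\),
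\begin{equation}
W\ge\gamma(1+n)\bigl[(n-\rho_0)^2+\rho_1\rho_2\bigr].
\label{eq:Wlower}
\end{equation}
Both phases have the sound speed \(c\) and compressibility \(\chi\) given by
\begin{equation}
c^2=\rho_0(2q\rho_0-g),\qquad \chi=\dd\rho_0/\dd\mu=\rho_0/c^2.
\end{equation}

Let \(J_j=\operatorname{Im}(\Psi_j^*\partial_x\Psi_j)\) and \(J=J_1+J_2\). The local conservation laws are
\begin{equation}
\partial_t\rho_j+\partial_xJ_j=0,
\qquad
\partial_tJ+\partial_x(c^2n+\Sigma)=0,
\qquad
\Sigma=|\Psi_x|^2+R-\tfrac14n_{xx}.
\label{eq:laws}
\end{equation}
Following Lighthill \cite{Lighthill}, we have separated the acoustic stress \(c^2n\) from the rest. The remaining part of the pressure is
\begin{equation}
R=nG'-G-c^2(n-\rho_0)+\rho_1\rho_2(g+\kappa-2qn),
\qquad |R|\le CW.
\label{eq:R}
\end{equation}
The bound follows from Eq.~\eqref{eq:Wlower}, because the first three terms form a cubic in \(n\) with a double zero at \(\rho_0\).

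\section{Stationary flat-top--bubble state}

\subsection{Single wall}

Each edge of a wide FTS is a wall between the two phases. The following properties are established in Appendix~\ref{app:wall}, starting from Ref.~\cite{Alama}.

\begin{lemma}\label{lem:wall}
Among nonnegative profiles on the line that run from \(e_-\) to \(e_+\), the energy has a minimum \(\sigma>0\). The minimizer \(\Phi_*=(U_*,V_*)\) is unique up to translation and can be centered so that \(U_*(x)=V_*(-x)\). It converges exponentially to the wells and has \(U_*'>0>V_*'\). Its Hessian is nonnegative, with a simple isolated zero eigenvalue. Every such profile \(r\) with \(\cE[r]-\sigma\) small enough satisfies
\begin{equation}
\min_z\|r-\Phi_*(\cdot-z)\|_{H^1}^2\le C(\cE[r]-\sigma).
\label{eq:wallstab}
\end{equation}
\end{lemma}

The density deficit of a pair of walls, and its derivative at fixed \(g,q,\kappa\), are
\begin{equation}
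D=2\int_{-\infty}^{\infty}(\rho_0-|\Phi_*|^2)\,\dd x,
\qquad D'=\dd D/\dd\rho_0.
\end{equation}
We also need the static response \(Z=\partial_\mu\Phi_*\). The functions \(Z'\), \(2U_*Z_1-\chi\one_{x>0}\), and \(2V_*Z_2-\chi\one_{x<0}\) decay exponentially, and
\begin{equation}
\int_{-\infty}^{\infty}(2\Phi_*\cdot Z-\chi)\,\dd x=-\tfrac12\chi D'.
\label{eq:Zint}
\end{equation}

\subsection{Two-wall state}

Consider a ring of length \(L\), and set
\begin{equation}
d=N/\rho_0,\qquad b=L/2,\qquad L\ge2d.
\end{equation}
Here \(d\) is the nominal width of the FTS. From now on \(N\) exceeds a constant that depends only on \(g,q,\kappa,\rho_0\). For an arc \(z=(z_-,z_+)\), let \(\Phi_z(x)\) be \(\Phi_*\) evaluated at the signed distance from \(x\) to the arc, taken negative inside it. Appendix~\ref{app:two} proves that all states of nearly minimal energy are close to this form.

\begin{lemma}\label{lem:two}
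There is \(\delta_0>0\) with the following property. If \(r=(r_1,r_2)\) is nonnegative, \(\int r_2^2\,\dd x=N\), and \(\cE[r]\le2\sigma+\delta^2\) with \(0\le\delta\le\delta_0\), then some arc of length \(d+O(\sqrt N)\) satisfies
\(\|r-\Phi_z\|_{H^1}\le C(\delta+e^{-\gamma N})\).
\end{lemma}

The stationary state \(\Phi=(U,V)\) is a minimizer of \(\cE\) at fixed \(N\). This is the problem addressed by imaginary-time propagation in Ref.~\cite{Source}. A minimizer exists by the direct method. We take it nonnegative and even, with \(U\) nondecreasing and \(V\) nonincreasing on \((0,b)\). This is possible because opposite symmetric rearrangements increase neither the gradient energy nor the coupling \(\kappa\int U^2V^2\,\dd x\) \cite{Baernstein}. The state solves
\begin{equation}
-\tfrac12U''+W_1U=0,\qquad -\tfrac12V''+W_2V=\nu V.
\end{equation}

Appendix~\ref{app:two} shows that \(U,V>0\) and that there is a wall position \(a=d/2+O(1)\) for which
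\begin{equation}
|\nu|\le Ce^{-\gamma N},\qquad
\bigl|\partial_x^p[\Phi(x)-\Phi_*(x-a)]\bigr|\le Ce^{-\gamma N}e^{-\gamma(x-a)_+}
\quad(0\le x\le b,\ p\le2).
\label{eq:close}
\end{equation}
It also gives the tail estimates
\begin{equation}
U(x)\le Ce^{-\gamma(x'-x)}U(x')\quad(x\le x'\le a),
\qquad
V(x')\le Ce^{-\gamma(x'-x)}V(x)\quad(a\le x\le x'),
\label{eq:tails}
\end{equation}
for \(x,x'\in[0,b]\). Let \(N_1=\int(\rho_0-U^2)\,\dd x\) be the deficit norm. By Eq.~\eqref{eq:close} and the symmetry of the wall, up to exponentially small terms,
\begin{equation}
D=N_1-N_2,\qquad a=(N_1+N_2)/(4\rho_0).
\label{eq:Da}
\end{equation}
These estimates are uniform in \(L\). On the line, \(\Phi\) denotes any limit of these states as \(L\to\infty\) at fixed \(N\), and the estimates hold with \(b=\infty\).

\subsection{Linearized equations}

A perturbation \(h\cos\omega t-i\omega^{-1}y\sin\omega t\) of \(\Phi\), taken in the frame rotating with the state, obeys
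\begin{equation}
\cL_+h=y,\qquad \cL_-y=\omega^2h.
\label{eq:bdg}
\end{equation}
Here \(\cL_-=-\frac12\partial_x^2+\operatorname{diag}(W_1,W_2-\nu)\) and
\((\cL_+)_{jk}=(\cL_-)_{jk}+2\Phi_j\Phi_k\,\partial^2W/\partial\rho_j\partial\rho_k\).
Writing \(y_j=\Phi_j\theta_j\) and \(\rho_j=\Phi_j^2\), we have
\begin{equation}
(\cL_-y)_j=-\frac{(\rho_j\theta_j')'}{2\Phi_j},
\qquad \cL_+\Phi'=0.
\label{eq:factor}
\end{equation}
Modes are even or odd, so we work on \((0,b)\). There \(\langle\cdot,\cdot\rangle\) and \(\|\cdot\|\) denote the usual inner product and norm. The quadratic form \(Q\) of \(\cL_+\) satisfies, for every \(f\in H^1(0,b)\),
\begin{equation}
Q[f]\ge\gamma\|f\|_{H^1}^2-C\langle f,\Phi'\rangle^2 ;
\label{eq:coercive}
\end{equation}
see Appendix~\ref{app:two}.

\section{Oscillation frequencies}

\subsection{Periodic domain}

A phase gradient applied to \(v\) is an odd perturbation, so to first order it excites only odd modes. We list their positive frequencies as \(\omega_1\le\omega_2\le\cdots\).

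\begin{theorem}\label{th:ring}
There is \(\gamma_0>0\) such that, for each fixed \(m\), all sufficiently large \(N\), and \(2d\le L\le e^{\gamma_0N}\),
\begin{equation}
\omega_m=ck_m\left[1+\frac1L\left(\frac{D}{\rho_0}\cos^2k_ma+D'\sin^2k_ma\right)+O(L^{-2})\right],
\qquad k_m=\frac{2\pi m}{L}.
\label{eq:main}
\end{equation}
The constant in the remainder depends only on \(m,g,q,\kappa,\rho_0\).
\end{theorem}

The two corrections are the missing inertia and the missing compressibility of the walls. They are weighted by the squared velocity and squared pressure of the standing wave at \(x=a\).

In the proof, constants may depend on \(m\). We choose \(\gamma_0\) so that all exponentially small errors are \(O(L^{-10})\), and we omit them. We also write \(Z\) for \(Z(x-a)\). Differentiating the wall equation with respect to \(\mu\) then gives \(\cL_+Z=\Phi\).

\subsubsection{Reduction to one pressure variable}

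Odd modes vanish at \(0\) and \(b\), and \(y=\cL_+h\) is orthogonal to \(\Phi'\). On the space \(\cH=\{y\in H_0^1(0,b):\langle y,\Phi'\rangle=0\}\), define
\begin{equation}
A[y]=\langle y,\cL_-y\rangle=\frac12\int_0^b\sum_j\rho_j\theta_j'^2\,\dd x,
\qquad
B[y]=\langle y,\cL_+^{-1}y\rangle.
\end{equation}
By Eq.~\eqref{eq:coercive}, the inverse taken on the complement of \(\Phi'\) is uniformly bounded from \(H^{-1}\) to \(H^1\). Equation~\eqref{eq:bdg} is equivalent to \(A[y,\tilde y]=\omega^2B[y,\tilde y]\) for all \(\tilde y\in\cH\), where two arguments denote the associated bilinear forms. Thus \(\omega_m^{-2}\) is the \(m\)th largest eigenvalue of the compact positive form \(B\) relative to \(A\).

To each \(y\in\cH\) we assign the pressure variable
\begin{equation}
\theta(x)=\frac1{\rho_0}\int_0^x(\rho_1\theta_1'+\rho_2\theta_2')\,\dd x'.
\end{equation}
After integration by parts, the constraint \(\langle y,\Phi'\rangle=0\) becomes \(\theta(b)=0\). The Cauchy--Schwarz inequality gives
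\begin{equation}
A[y]\ge\frac{\rho_0^2}{2}\int_0^b\frac{\theta'^2}{n}\,\dd x.
\label{eq:Alower}
\end{equation}
Hence \(\|\theta'\|^2\le CA\), \(\|\theta\|_\infty^2\le CLA\), and \(\|\theta\|^2\le CL^2A\).

The difference \(y-\theta\Phi\) is localized at the wall. On \((0,a)\),
\[
\theta_2-\theta=\int_0^x\bigl[(1-\rho_2/\rho_0)\theta_2'-\rho_1\theta_1'/\rho_0\bigr]\dd x',
\]
so Eq.~\eqref{eq:close} gives \(|\theta_2-\theta|\le CA^{1/2}e^{-\gamma(a-x)}\). Integrating from \(b\) gives the corresponding bound for \(\theta_1-\theta\) on \((a,b)\). For the minority component on \((0,a)\), we integrate from \(a\) and use Eq.~\eqref{eq:tails}:
\[
|U(\theta_1-\theta)|(x)\le CU(x)A^{1/2}
+C\int_x^ae^{-\gamma(x'-x)}U|\theta_1'-\theta'|\,\dd x'.
\]
The right side has norm at most \(CA^{1/2}\). The term \(V(\theta_2-\theta)\) on \((a,b)\) is treated in the same way. Therefore \(\|y-\theta\Phi\|\le CA^{1/2}\) and \(\|y\|\le CLA^{1/2}\).

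Next, \(\cL_+(\theta Z)=\theta\Phi-\theta'Z'-\frac12\theta''Z\) differs from \(y\) by at most \(CA^{1/2}\) in \(H^{-1}\). Thus \(\cL_+^{-1}y\) equals \(\theta Z\), modulo \(\Phi'\), with an error of norm at most \(CA^{1/2}\). Since \(\Phi\cdot Z-\chi/2\) is integrable uniformly in \(N\) and \(L\), we obtain
\begin{equation}
B[y,\tilde y]=\frac\chi2\int_0^b\theta\tilde\theta\,\dd x+O(L)\,A[y]^{1/2}A[\tilde y]^{1/2}.
\label{eq:Bapprox}
\end{equation}

\subsubsection{Lower bound}

Introduce the coordinate \(\xi=\rho_0^{-1}\int_0^xn\,\dd x'\), whose range has length \(b+O(1)\). Equation~\eqref{eq:Alower} becomes \(A\ge\frac{\rho_0}{2}\int\theta_\xi^2\,\dd\xi\), and
\(\int\theta^2\dd x=\int\theta^2\dd\xi+O(LA)\).
Require \(\theta\) to be orthogonal to the first \(m-1\) Dirichlet sine functions of \(\xi\). On this subspace, Eq.~\eqref{eq:Bapprox} gives \(B\le[(ck_m)^{-2}+CL]A\). The min--max principle yields
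\begin{equation}
\omega_m\ge ck_m(1-C/L).
\label{eq:lower}
\end{equation}

\subsubsection{Approximate mode and wall correction}

Put \(k=k_m\) and \(s=\sin kx\), and take
\begin{equation}
\theta_1=s+\alpha(1-x/b),\qquad \theta_2=s-\alpha x/b.
\end{equation}
We cut off \(\theta_1\) near \(0\) and \(\theta_2\) near \(b\). This changes \(y\) by an exponentially small amount, because \(U\) and \(V\), respectively, are exponentially small there. The constraint reads \(\int n(s'-\alpha/b)\,\dd x=0\) and fixes
\begin{equation}
\alpha=-\frac{kD}{2\rho_0}\cos ka+O(L^{-2}).
\end{equation}
Direct integration then gives
\begin{equation}
A[y]=\frac{\rho_0k^2L}{8}\left[1-\frac{2D}{\rho_0L}\cos^2ka+O(L^{-2})\right].
\label{eq:Atrial}
\end{equation}

For every \(\tilde y\in\cH\), integration by parts gives
\(A[y,\tilde y]=\frac12\rho_0k^2\int s\tilde\theta\,\dd x\).
The pressure variable of \(y\) satisfies \(\|\theta-s\|_\infty\le C/L\). Using Eq.~\eqref{eq:Bapprox} and \(c^2\chi=\rho_0\), we find
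\begin{equation}
\bigl|A[y,\tilde y]-c^2k^2B[y,\tilde y]\bigr|\le\frac CL\,A[y]^{1/2}A[\tilde y]^{1/2}.
\label{eq:residual}
\end{equation}
Thus there is a frequency within relative distance \(C/L\) of \(ck\). Apply this for the mode numbers \(1,\dots,m+1\) and combine it with Eq.~\eqref{eq:lower}. It follows that \(\omega_j=ck_j[1+O(1/L)]\) for \(j\le m+1\), so \(\omega_m\) is simple and separated from its neighbors by a fixed relative gap.

The error of a Rayleigh quotient is bounded by the squared residual divided by the gap \cite{Kato}. Therefore
\begin{equation}
\omega_m^2=\frac{A[y]}{B[y]}\bigl[1+O(L^{-2})\bigr].
\label{eq:rayleigh}
\end{equation}

It remains to evaluate \(B[y]\). Write \(y=s\Phi+y_0=\cL_+(sZ)+f\), where
\[
y_0=\alpha\bigl((1-x/b)U,\,-xV/b\bigr),\qquad f=y_0+s'Z'+\tfrac12s''Z.
\]
Then \(f\perp\Phi'\) and \(\|f\|^2\le C/L\). Expanding \(B\) and integrating by parts,
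\[
B[y]=\int_0^bs^2\,\Phi\cdot Z\,\dd x+2\langle sZ,y_0\rangle
-\frac12\int_0^bs'^2|Z|^2\,\dd x+\langle f,\cL_+^{-1}f\rangle.
\]
The last two terms are \(O(1/L)\). By Eq.~\eqref{eq:Zint}, the first is \(\chi L/8-\frac14\chi D'\sin^2ka+O(1/L)\). The second is
\[
\alpha\chi\left[\int_0^bs\,(\one_{x>a}-x/b)\,\dd x+O(1)\right]
=\frac{\alpha\chi\cos ka}{k}+O(1/L).
\]
Hence
\begin{equation}
B[y]=\frac{\chi L}{8}\left[1-\frac{2D'}{L}\sin^2ka-\frac{4D}{\rho_0L}\cos^2ka+O(L^{-2})\right].
\label{eq:Btrial}
\end{equation}
Substituting Eqs.~\eqref{eq:Atrial} and \eqref{eq:Btrial} into Eq.~\eqref{eq:rayleigh} proves Theorem~\ref{th:ring}.

\subsection{Infinite line}

On the line, sound waves exist at every frequency. An internal mode would be a square-integrable solution embedded in this continuum.

\begin{theorem}\label{th:line}
There is \(\omega_*>0\), independent of \(N\), such that for all sufficiently large \(N\), Eq.~\eqref{eq:bdg} on the line has no nonzero square-integrable solution with \(0<\omega\le\omega_*\).
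\end{theorem}

Suppose that \((h,y)\) is such a solution. We may take it even or odd and restrict it to \(x>0\). At infinity, two characteristic exponents of Eq.~\eqref{eq:bdg} are imaginary. For small \(\omega_*\), the other six are real and bounded away from zero. The coefficients converge exponentially, so Levinson's theorem \cite{Eastham} shows that the solution decays at a rate independent of \(N\) and \(\omega\).

We use exponentially weighted estimates of Agmon type \cite{Agmon}. Fix \(\beta>0\) much smaller than all the decay rates above, and define
\[
\|f\|_\beta=\|e^{\beta(x-a)}f\|,\qquad M=\|h\|_\beta+\|h'\|_\beta<\infty.
\]
Integration from infinity is bounded in this norm: \(\|\int_x^\infty f\|_\beta\le\beta^{-1}\|f\|_\beta\).

\emph{Bubble component.} Choose \(x_0=a-O(1)\) so that \(W_1\ge\gamma\) on \((0,x_0)\). For \(x>x_0\), the profile \(U\) is bounded below. Integrating \((\rho_1\theta_1')'=-2\omega^2Uh_1\) twice from infinity gives \(\|\one_{x>x_0}y_1\|_\beta\le C\omega^2M\).

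Now add \(\Lambda\one_{x>x_0}y_1\) to both sides of \((\cL_-y)_1=\omega^2h_1\), with a constant \(\Lambda\) large enough to make the potential uniformly positive. Multiplication by \(e^{2\beta(x-a)}y_1\) and integration, followed by the equation itself, give
\begin{equation}
\|y_1\|_\beta+\|y_1'\|_\beta+\|y_1''\|_\beta\le C\omega^2M.
\label{eq:y1}
\end{equation}
In particular, \(|y_1'(0)|\le Ce^{\beta a}\omega^2M\). Pairing the same equation with \(U\) gives \(\omega^2\langle U,h_1\rangle=\frac12U(0)y_1'(0)\). Since \(U(0)\) is exponentially small,
\begin{equation}
|\langle U,h_1\rangle|\le Ce^{-\gamma N}M.
\label{eq:noflux}
\end{equation}

\emph{FTS component.} We have \(\rho_2\theta_2'=2\omega^2\int_x^\infty Vh_2\,\dd x'\). Because \(V\) decreases, \(\|V\theta_2'\|_\beta\le C\omega^2M\). Integrating outward from \(a\), and using Eq.~\eqref{eq:tails} for \(x>a\), gives
\begin{equation}
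\|y_2-\theta_2(a)V\|_\beta\le C\omega^2M.
\label{eq:y2}
\end{equation}
The constant \(\theta_2(a)\) is fixed by the force balance
\[
\langle y,\Phi'\rangle=\langle\cL_+h,\Phi'\rangle=-\tfrac12\Phi''(0)\cdot h(0)=O(e^{-\gamma N}M).
\]
Since \(\langle V,V'\rangle=-V(0)^2/2\) is bounded away from zero, Eqs.~\eqref{eq:y1} and \eqref{eq:y2} imply
\begin{equation}
\|y\|_\beta\le C(\omega^2+e^{-\gamma N})M.
\label{eq:ysmall}
\end{equation}

\emph{Amplitude.} Write \(h=\lambda\Phi'+h_\perp\) with \(h_\perp\perp\Phi'\), so that \(|\lambda|\le CM\). Set \(f=e^{\beta(x-a)}h_\perp\). Orthogonality gives
\[
|\langle f,\Phi'\rangle|=|\langle f,(1-e^{-\beta(x-a)})\Phi'\rangle|\le C\beta\|f\|,
\]
with \(C\) independent of \(\beta\). Multiplying \(\cL_+h_\perp=y\) by \(e^{2\beta(x-a)}h_\perp\) gives
\[
Q[f]\le\tfrac12\beta^2\|f\|^2+\|y\|_\beta\|f\|+Ce^{-\gamma N}M\|f\|_{H^1}.
\]
The last term bounds the boundary contribution. It is absent for odd modes, and for even modes it comes from \(h_\perp'(0)=-\lambda\Phi''(0)\). For small \(\beta\), Eq.~\eqref{eq:coercive} now yields \(\|f\|_{H^1}\le C\|y\|_\beta+Ce^{-\gamma N}M\).

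Finally,
\(\langle U,h_1\rangle=\frac12\lambda[\rho_0-U(0)^2]+O(\|f\|)\),
so Eq.~\eqref{eq:noflux} gives the same bound for \(|\lambda|\). Together with Eq.~\eqref{eq:ysmall}, this shows that
\[
M\le C(\omega^2+e^{-\gamma N})M.
\]
For small \(\omega_*\) and large \(N\) we conclude that \(M=0\), which proves Theorem~\ref{th:line}.

\subsection{Comparison with the reported frequency}

The variational frequency of Ref.~\cite{Source} can be written in terms of its trial densities as
\begin{equation}
\omega_{\rm VA}^2=\frac{\kappa(N_1-N_2)}{N_1N_2}\int_{-\infty}^{\infty}|\rho_1'\rho_2'|\,\dd x.
\end{equation}
For edges of fixed width, \(\omega_{\rm VA}\) is of order \(1/N\) and does not depend on \(L\). It therefore enters the interval in which Theorem~\ref{th:line} excludes an internal mode.

Reference~\cite{Source} uses a periodic Fourier grid of \(4096\) points with spacing \(0.05\), so \(L=204.8\). We take this to be the grid of its weak-kick runs, since no other is stated for them. Its parameters give \(c=\sqrt{6.72}=2.5923\). Table~\ref{tab:freq} compares the predictions.

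\begin{table}[h]
\caption{Oscillation frequency for \(g=q=\kappa=4\), \(\rho_0=1.2\), \(N_2=30\), and \(L=204.8\).}
\label{tab:freq}
\begin{tabular}{lcc}
\hline
method & frequency & difference from simulation\\
\hline
simulation \cite{Source} & \(0.07948\) & \\
variational, profile fit \cite{Source} & \(0.07551\) & \(4.99\%\)\\
variational, energy minimum \cite{Source} & \(0.07296\) & \(8.20\%\)\\
leading term \(2\pi c/L\) of Eq.~\eqref{eq:main} & \(0.07953\) & \(0.06\%\)\\
\hline
\end{tabular}
\end{table}

With the reported \(N_1=30.65238\), Eq.~\eqref{eq:Da} gives \(D=0.652\) and \(a=12.64\). The wall correction in Eq.~\eqref{eq:main} is then \((0.23+0.07D')\%\). We have not evaluated \(D'\), so the agreement should be read at the level of a few tenths of a percent. We also have not computed the constants in the theorems. The comparison at \(N_2=30\) therefore tests the asymptotic formula and is not a certified bound.

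The two interpretations are easy to separate. The variational frequency is close to \(2\pi c/L\) only because this particular domain is about eight FTS widths long. For the same soliton in the domain \(L=819.2\), used in Ref.~\cite{Source} for strong kicks, Eq.~\eqref{eq:main} predicts a lowest frequency near \(0.0199\).

\section{FTS response to phase kicks}

We now solve the nonlinear problem with the initial data
\begin{equation}
u(x,0)=U(x),\qquad v(x,0)=V(x)e^{iK_0\varphi(x)}.
\end{equation}
Here \(\varphi=x\) for \(|x|\le b-1\), and \(\varphi\) returns linearly to zero at \(\pm b\), where \(V\) is exponentially small. The kick energy is
\(\epsilon^2=\frac12K_0^2[N+O(e^{-\gamma N})]\).
The solution exists for all time in \(H^1\), because the nonlinearity is locally Lipschitz there and \(W\ge0\). In this section, integrals and norms are taken over the whole ring. The displacement \(X\) of the FTS center of mass is defined by
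\begin{equation}
N\dot X=\int J_2\,\dd x,\qquad X(0)=0.
\end{equation}

\begin{theorem}\label{th:kick}
Define the acoustic trajectory by
\begin{equation}
\dot X_{\rm ac}(t)=K_0\sum_{m\in\mathbb Z}\left(1-\frac{|ct-mL|}{d}\right)_+,
\qquad X_{\rm ac}(0)=0.
\label{eq:Xac}
\end{equation}
For all sufficiently large \(N\), every \(L\ge2d\), every \(K_0\), and every \(t\ge0\),
\begin{equation}
|X(t)-X_{\rm ac}(t)|\le Ct\left(\frac{|K_0|}{\sqrt N}+K_0^2+e^{-\gamma N}\right).
\label{eq:kickbound}
\end{equation}
\end{theorem}

On the crossing time \(d/c\), the relative error is \(O(N^{-1/2}+|K_0|)\) unless \(K_0\) is exponentially small. The kick energy is allowed to be much larger than the wall energy.

\subsection{Transport of the FTS by the total current}

Let \(r=(|u|,|v|)\). Then \(|\Psi_x|^2=|r_x|^2+\sum_jJ_j^2/\rho_j\) almost everywhere, where a quotient is set to zero if \(\rho_j=0\). Since \(\Phi\) is a minimizer, \(\cE[r]\ge\cE[\Phi]\). Also \(\cE[\Phi]<2\sigma\) by Appendix~\ref{app:two}. Energy conservation gives, at all times,
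\begin{equation}
\int\sum_j\frac{J_j^2}{\rho_j}\,\dd x\le2\epsilon^2,
\qquad
\cE[r]\le\cE[\Psi]\le2\sigma+\epsilon^2.
\label{eq:budget}
\end{equation}

Write \(n_0=|\Phi|^2\) and let \(\eta(x,t)=\int_0^tJ\,\dd t'\), so that \(\eta_x=n_0-n\). The continuity equation for \(\rho_2\) gives the exact identity
\begin{equation}
\rho_0N\dot X=\frac{\dd}{\dd t}\int\rho_2\eta\,\dd x
+\int(\rho_1J_2-\rho_2J_1)\,\dd x+\int(\rho_0-n_0)J_2\,\dd x.
\label{eq:slip}
\end{equation}
It also gives
\begin{equation}
\int[\rho_2(t)-V^2]\,\eta(t)\,\dd x=\int_0^t\!\!\int J_2(t')\,[n_0-n(t)]\,\dd x\,\dd t'.
\label{eq:freeze}
\end{equation}

We estimate the last two terms of Eq.~\eqref{eq:slip} and the inner integral of Eq.~\eqref{eq:freeze} with the Cauchy--Schwarz inequality and Eq.~\eqref{eq:budget}. They are bounded by \(C\epsilon\) times the square roots of
\[
\int n\rho_1\rho_2\,\dd x,\qquad
\int\rho_2(\rho_0-n_0)^2\,\dd x,\qquad
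\int\rho_2(t')[n_0-n(t)]^2\,\dd x,
\]
respectively. Each of these is at most \(C(1+\epsilon^2)\) by Eq.~\eqref{eq:Wlower}. For the last two, we split the integral at \(\rho_2=2\rho_0\) and use Young's inequality on the part where \(\rho_2\) is larger, since there \(\rho_2^3\le CW\). Therefore
\begin{equation}
\left|\rho_0NX(t)-\int V^2\eta(t)\,\dd x\right|\le Ct\,\epsilon(1+\epsilon).
\label{eq:transport}
\end{equation}

\subsection{Propagation of the total current}

Let \(\Sigma_0\) be the value of \(\Sigma\) in the stationary state, where \(c^2n_0+\Sigma_0\) is constant. Equation~\eqref{eq:laws} becomes the forced wave equation
\begin{equation}
\eta_{tt}-c^2\eta_{xx}=-\partial_x(\Sigma-\Sigma_0),
\qquad \eta|_{t=0}=0,\qquad \eta_t|_{t=0}=K_0\varphi'V^2.
\end{equation}
Set \(\zeta(x,t)=(2c)^{-1}\int_{x-ct}^{x+ct}V^2\,\dd x'\). Duhamel's formula gives
\begin{equation}
\int V^2\eta(t)\,\dd x=K_0\int\varphi'V^2\zeta(t)\,\dd x+I(t),
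\qquad
I(t)=\int_0^t\!\!\int[\Sigma(t')-\Sigma_0]\,\zeta_x(t-t')\,\dd x\,\dd t'.
\label{eq:duhamel}
\end{equation}
The function \(2c\zeta_x\) is a difference of two translates of \(V^2\). Hence \(\|\zeta_x\|_\infty+\|\zeta_{xxx}\|\le C\). Moving the two derivatives in \(n_{xx}\) onto \(\zeta_x\), and using Eqs.~\eqref{eq:R} and \eqref{eq:budget}, we find \(|I|\le Ct(1+\epsilon^2)\). For \(\epsilon\) above a fixed small constant, this implies
\begin{equation}
|I(t)|\le Ct\,(\epsilon+\epsilon^2+e^{-\gamma N}).
\label{eq:I}
\end{equation}
Appendix~\ref{app:stress} proves the same bound for smaller \(\epsilon\).

Replacing \(\varphi'\) by \(1\) in Eq.~\eqref{eq:duhamel} costs at most \(Ct|K_0|e^{-\gamma N}\). By Eq.~\eqref{eq:close}, \(V^2\) differs from \(\rho_0\one_{|x|<d/2}\) by a function whose absolute integral is bounded. Thus
\[
\frac{\dd}{\dd t}\int V^2\zeta\,\dd x
=\int V^2(x)V^2(x+ct)\,\dd x
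=\rho_0^2\sum_m(d-|ct-mL|)_++O(1).
\]
Combining this with Eqs.~\eqref{eq:transport}, \eqref{eq:duhamel}, and \eqref{eq:I}, and dividing by \(\rho_0N=\rho_0^2d\), proves Theorem~\ref{th:kick}.

\subsection{Stopping, drift, and oscillation}

Within the accuracy of Eq.~\eqref{eq:kickbound}, the FTS slows uniformly and stops at \(t=d/c\), after moving a distance \(K_0d/(2c)\). Its momentum has then left in two sound pulses. It remains at rest until they return at \(t=(L-d)/c\). The bubble moves with it, since Eqs.~\eqref{eq:Wlower} and \eqref{eq:budget} give
\(\|(\rho_0-|u|^2)-|v|^2\|^2\le C(1+NK_0^2)\).

Expanding Eq.~\eqref{eq:Xac} in a Fourier series gives
\begin{equation}
X_{\rm ac}(t)=\frac{K_0d}{L}\left[t+2\sum_{m\ge1}
\left(\frac{\sin(k_md/2)}{k_md/2}\right)^2\frac{\sin ck_mt}{ck_m}\right].
\end{equation}
The motion is a drift with speed \(K_0d/L\) plus an oscillation whose largest harmonic is at \(2\pi c/L\). To this order the frequency is independent of \(K_0\), as observed in Ref.~\cite{Source}.

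For the published parameters, the stopping time is \(9.6\), the period is \(79.0\), and the drift speed is \(0.122K_0\). The reported period is \(79.06\). The drift provides a second test. The collective-coordinate equations of Ref.~\cite{Source} conserve \(N_2\dot x_v-N_1\dot x_u\), where \(x_v\) and \(x_u\) are the component centers. For bounded relative motion, they therefore imply a drift \(N_2K_0/(N_2-N_1)\approx-46K_0\), opposite to the kick.

\section{Conclusions}

A wide flat-top--bubble soliton responds to a weak kick as part of a single acoustic medium. We obtained its low odd-mode frequencies on a ring with relative error \(O(L^{-2})\), excluded low-frequency internal modes on the line, and derived its nonlinear trajectory with an error bound. The leading frequency \(2\pi c/L\) accounts for the published simulation without fitted parameters. It also predicts that enlarging the domain fourfold lowers the frequency fourfold.

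The theorems concern large norms in the immiscible regime. They do not exclude internal modes above \(\omega_*\). Although Eq.~\eqref{eq:kickbound} holds for every kick, it is informative only for \(|K_0|\ll1\), and it does not locate the onset of escape under strong kicks.

\appendix

\section{Properties of the wall}
\label{app:wall}

Alama, Bronsard, Contreras, and Pelinovsky \cite{Alama} consider smooth potentials \(W(|u|^2,|v|^2)\ge0\) that vanish only at two nondegenerate wells on the coordinate axes and grow radially at large amplitude. They prove that a minimizing wall exists and converges exponentially to the wells. They also prove that every minimizing sequence has a subsequence converging to a minimizer after translations. For nonnegative profiles, this convergence is in \(H^1\). Our potential satisfies their hypotheses by Eq.~\eqref{eq:H}. Both components of a minimizer are positive, since a nonnegative solution of its equation that has a zero vanishes identically.

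For uniqueness we use the standard comparison of maxima and minima. Translate two minimizers so that their first components agree at the origin. Form the profiles \((U_>,V_<)\) and \((U_<,V_>)\) from their pointwise maxima and minima. This leaves the sum of the energies unchanged except for the coupling \(\kappa\int U^2V^2\,\dd x\), which cannot increase. Both new profiles are therefore minimizers and hence smooth solutions.

The difference \(p=U_>-U_<\ge0\) satisfies
\[
-\tfrac12p''+c_1(x)p=\kappa U_<(V_>^2-V_<^2)\ge0,
\]
with \(c_1\) bounded and \(p(0)=0\). The strong maximum principle gives \(p\equiv0\), and then \(V_>=V_<\). Uniqueness and the exchange symmetry give \(U_*(x)=V_*(-x)\) after centering.

The Hessian is nonnegative by minimality and annihilates \(\Phi_*'\). Its essential spectrum is positive because the wells are nondegenerate. Reversing the sign of the second component makes its off-diagonal entry \(-2\kappa U_*V_*\) strictly negative. By the Perron--Frobenius argument, the lowest eigenvalue is simple and its eigenfunction has a strict sign. Thus zero is simple and \(U_*'>0>V_*'\).

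By compactness and uniqueness, a profile \(r\) with small excess energy is close to a translate of \(\Phi_*\). Choose the translate so that the difference \(h\) is orthogonal to its derivative. Taylor expansion gives
\(\cE[r]-\sigma\ge\gamma\|h\|_{H^1}^2-C\|h\|_{H^1}^3\),
which proves Eq.~\eqref{eq:wallstab}.

The zero mode is odd under the symmetry that reflects \(x\) and exchanges the components. The implicit function theorem in the symmetric class therefore continues the wall smoothly in \(\mu\). By compactness and uniqueness, the continuation is the minimizer. Its derivative \(Z\) solves a linear equation whose potential is positive at infinity and whose coefficients and source converge exponentially. Hence \(Z\) converges exponentially to the derivatives of the wells. Differentiating the definition of \(D\) gives Eq.~\eqref{eq:Zint}.

\section{States of nearly minimal energy}
\label{app:two}

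\subsection{Proof of Lemma~\ref{lem:two}}

Let \(P_\pm\) be the sets on which \(r\) lies in fixed small disks about \(e_\pm\). Outside these sets, \(W\ge\gamma(1+n)\), so their complement has bounded length and carries bounded norm. On \(P_+\) we have \(r_2^2\le CW\), and on \(P_-\) we have \(|r_2^2-\rho_0|\le C\sqrt W\). It follows that
\[
|P_-|=d+O(\sqrt N),\qquad |P_+|\ge d-O(\sqrt N).
\]

Let \(x_\pm\) minimize \(|r-e_\pm|\) over the ring, and put \(\tau^2=\sum_\pm|r(x_\pm)-e_\pm|^2\). Averaging over \(P_\pm\) gives \(\tau^2\le C/N\). Cut the ring at \(x_\pm\), and extend each piece to the line by interpolating linearly to the wells over unit length. This costs energy at most \(C\tau^2\).

Each extension has energy at least \(\sigma\), so each has excess energy at most \(\delta^2+C\tau^2\). By Eq.~\eqref{eq:wallstab}, each lies within \(C(\delta+\tau)\) of a wall in \(H^1\). The two wall centers bound an arc that agrees with \(P_-\) up to bounded length. Beyond its cut points, each wall is within \(C(\delta+\tau)\) of the corresponding well in \(H^1\). Hence
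\[
\|r-\Phi_z\|_{H^1}\le C(\delta+\tau+e^{-\gamma N}).
\]
Averaging over an interval of length \(d/3\) in the middle of each plateau now gives
\(\tau^2\le CN^{-1}(\delta^2+\tau^2+e^{-\gamma N})\).
For large \(N\) we absorb the term \(\tau^2\) on the right, which proves the lemma.

\subsection{Estimates for the minimizer}

Choose an arc for which \(\Phi_z\) has FTS norm \(N\). This profile consists of two truncated walls, so \(\cE[\Phi]\le\cE[\Phi_z]<2\sigma\). Lemma~\ref{lem:two} with \(\delta=0\) places \(\Phi\) within \(Ce^{-\gamma N}\) of a two-wall profile. By evenness we may take its walls at \(\pm a\). Neither component vanishes identically, so both are positive.

Testing the equation for \(V\) against a fixed bump in the plateau gives \(|\nu|\le Ce^{-\gamma N}\). The stationary equations then extend the bound on \(\Phi-\Phi_*(\cdot-a)\) to two derivatives. Beyond a fixed distance from the wall, nondegeneracy of \(e_+\) gives
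\[
(|\Phi-e_+|^2)''\ge\gamma^2|\Phi-e_+|^2,
\]
and \(\Phi'(b)=0\). Thus \(\Phi-e_+\) decays exponentially in \(x-a\). The geometric mean of the two bounds is Eq.~\eqref{eq:close}, and the norm constraint gives \(a=d/2+O(1)\).

Inside the FTS and away from the wall, \(W_1\) is close to \(\rho_0(g+\kappa-q\rho_0)>0\). There \(U''\ge\gamma^2U\) and \(U'(0)=0\), so \(U'/U\ge\gamma\tanh\gamma x\). This proves the first inequality in Eq.~\eqref{eq:tails}. The second follows in the same way, starting from \(b\).

To prove Eq.~\eqref{eq:coercive}, take smooth cutoffs with \(\chi_1^2+\chi_2^2=1\). Let \(\chi_1=1\) for \(|x-a|\le d/8\) and \(\chi_1=0\) for \(|x-a|\ge d/4\). Then
\[
Q[f]=Q[\chi_1f]+Q[\chi_2f]+O(N^{-2})\|f\|^2.
\]
The first term is controlled by the spectral gap in Lemma~\ref{lem:wall} and Eq.~\eqref{eq:close}. Here we use
\(\langle\chi_1f,\Phi_*'(\cdot-a)\rangle=\langle f,\Phi'\rangle+O(e^{-\gamma N})\|f\|\).
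On the support of \(\chi_2\), the potential matrix of \(\cL_+\) is uniformly positive. Adding the two bounds gives Eq.~\eqref{eq:coercive}.

\section{Wall stress at small kick energy}
\label{app:stress}

Let \(\epsilon\le\delta_0\) be small, and put \(\epsilon'=\epsilon+e^{-\gamma N}\). By Eq.~\eqref{eq:budget} and Lemma~\ref{lem:two}, \(r(t)\) is always within \(C\epsilon'\) of a two-wall profile in \(H^1\). In particular it is uniformly bounded, so \(\|J_2\|\le C\epsilon\).

The continuity equation shows that \(\rho_2\) changes by at most \(C\epsilon\) in \(H^{-1}\) over unit time. The FTS densities of the corresponding two-wall profiles therefore differ by at most \(C\epsilon'\) in \(H^{-1}\). They are uniformly Lipschitz, so they are also uniformly close, and their walls are near one another. Testing with a fixed bump at each wall, and using \(V_*'<0\), bounds the wall displacements by \(C\epsilon'\). Linear interpolation between integer times gives paths \(z_\pm(t)\) with
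\begin{equation}
|\dot z_\pm|\le C\epsilon',\qquad \|r(t)-\Phi_{z(t)}\|_{H^1}\le C\epsilon'.
\label{eq:paths}
\end{equation}

As a function of \(r\), the pressure term \(R\) vanishes to second order at both wells. Its gradient along \(\Phi_z\) therefore has bounded norm, as does \(\Phi_z'\). Let \(\Sigma_*\) be the value of \(\Sigma\) for the single wall, which is even and decays exponentially. Equations~\eqref{eq:budget} and \eqref{eq:paths} give, uniformly in the shift \(x_1\),
\begin{equation}
\int\Sigma(x,t)V^2(x+x_1)\,\dd x=\sum_\pm S\bigl(z_\pm(t)+x_1\bigr)+O(\epsilon'),
\qquad
S(z)=\int_{-\infty}^{\infty}\Sigma_*(x)V^2(x+z)\,\dd x,
\end{equation}
where \(V^2\) is extended periodically. The same formula holds for \(\Sigma_0\) with \(z_\pm(0)\). The function \(S\) is uniformly bounded.

Up to \(O(t\epsilon')\), the integral \(I(t)\) is thus a linear combination of four terms of the form
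\[
\int_0^t\bigl[S(z(t')+c'(t-t'))-S(z(0)+c'(t-t'))\bigr]\dd t',
\qquad z=z_\pm,\quad c'=\pm c.
\]
If \(\widehat S\) is an antiderivative of \(S\), the chain rule shows that \(c'\) times this expression equals
\[
\widehat S(z(0))-\widehat S(z(t))+\int_0^t\dot z(t')\,S(z(t')+c'(t-t'))\,\dd t'.
\]
Its magnitude is at most \(2\|S\|_\infty\int_0^t|\dot z|\,\dd t'\le Ct\epsilon'\). This proves Eq.~\eqref{eq:I} for small \(\epsilon\).

\end{document}
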